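\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dispersive decay without weights for cubic dispersive flows in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one dimensional cubic equations with a dispersion relation satisfying $a''(\xi)\approx\la\xi\ra^\sigma$. Ifrim and Tataru studied their global dynamics for data which is small in weighted Sobolev spaces. We remove the weights and find the optimal regularity for every $\sigma\in\R$. Small data in $B^s_{1,1}$ yields global solutions with uniform bounds and $t^{-1/2}$ decay, for all equations in this class, if and only if $s\ge\max\{-\sigma/2,-\sigma/3\}$ and $(\sigma,s)\neq(0,0)$. The solutions exhibit a form of modified scattering. As a consequence, the cubic NLS obeys the linear $L^1\to L^\infty$ bound for data which is small in $L^1$.
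\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A linear dispersive wave in one space dimension decays like $t^{-1/2}$ once its initial data is integrable, together with enough derivatives. The data may consist of many distant pieces. For a cubic equation this rate is borderline: the nonlinearity acts as a potential of size $1/t$, which rotates the phase by an unbounded amount. In this \emph{modified scattering} regime, decay is usually proved for data concentrated around a single point, as measured by a weighted norm. Our aim is to show that no weight is needed, and to determine how many derivatives are.

\subsection{The dispersive problem}
We work with the class of equations introduced by Ifrim and Tataru in \cite[Section 5]{IT},
\begin{equation}\label{main}
i\partial_tu-A(D)u=Q(u,\bar u,u),\qquad u(0)=u_0,
\end{equation}
where $u$ is complex valued, under the following assumptions.
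\begin{enumerate}[label=(H\arabic*)]
\item \emph{Dispersion.} The symbol $a$ of $A$ is real and smooth. For some $\sigma\in\R$ we have $a''\approx\la\xi\ra^\sigma$ and $|\partial^na''|\lesssim_n\la\xi\ra^{\sigma-n}$.
\item \emph{Bounded cubic symbol.} With the unitary Fourier transform,
\[
\widehat{Q(u_1,\bar u_2,u_3)}(\xi_4)=\frac1{2\pi}\int_{\xi_1-\xi_2+\xi_3=\xi_4}q(\xi_1,\xi_2,\xi_3,\xi_4)\,\hat u_1(\xi_1)\overline{\hat u_2(\xi_2)}\hat u_3(\xi_3)\,d\xi_1d\xi_3,
\]
where $|\partial^\beta q|\lesssim_\beta\prod_j\la\xi_j\ra^{-\beta_j}$.
\item \emph{Real diagonal.} The function $q_0(\xi)=q(\xi,\xi,\xi,\xi)$ is real.
\end{enumerate}
We may assume that $q$ is symmetric in $\xi_1,\xi_3$.

The main result of that paper, \cite[Theorem 5]{IT}, asserts global existence and $t^{-1/2}$ decay for data which is small in the norm
\[
\|u_0\|_{X^{s_0,s_1}}=\|u_0\|_{H^{s_0}}+\|xu_0\|_{H^{s_1}},
\]
with exponents given by five different formulas according to the value of $\sigma$. The scale invariant pair
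\begin{equation}\label{ideal}
s_0=-\frac{\sigma+1}2,\qquad s_1=s_0+1
\end{equation}
is singled out there as an ideal goal, and is approached only for $\sigma=-3$ and $|\sigma|\le1$. The linear flow, on the other hand, decays for all data in the Besov space $B^{-\sigma/2}_{1,1}$, which has the same scaling and no weight. This suggests the following question.

\begin{question}
For which $s$ does smallness in $B^s_{1,1}$ alone imply global existence and $t^{-1/2}$ decay for \eqref{main}?
\end{question}

\subsection{The main results}
We call $s$ \emph{admissible} if
\[
s\ge s_\sigma:=\max\Big\{-\frac\sigma2,-\frac\sigma3\Big\},\qquad(\sigma,s)\ne(0,0),
\]
and we set $\alpha=s+\sigma/2$, which is then nonnegative.

\begin{theorem}\label{t:main}
Assume (H1)--(H3), and let $s$ be admissible. If $\epsilon=\|u_0\|_{B^s_{1,1}}$ is small enough, then \eqref{main} has a global solution $u\in C([0,\infty);B^{s-1/2}_{2,1})$ with
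\begin{equation}\label{bounds}
\|u(t)\|_{B^{s-1/2}_{2,1}}\lesssim\epsilon,\qquad\|u(t)\|_{L^\infty}\lesssim\|u(t)\|_{B^\alpha_{\infty,1}}\lesssim\epsilon t^{-\frac12}.
\end{equation}
If also $u_0\in H^1$, with any size, then $u$ is the unique solution in $C([0,\infty);H^1)$.
\end{theorem}

For the asymptotics, let $\xi_v$ solve $a'(\xi_v)=v$, and set $\phi(v)=v\xi_v-a(\xi_v)$.

\begin{theorem}\label{t:scat}
For the solution in Theorem~\ref{t:main} there are continuous functions $W(\xi)\in\mathbb C$ and $\Theta(t,\xi)\in\R$, with $|W|\lesssim\epsilon\la\xi\ra^{-s}$, so that as $t\to\infty$
\begin{align}
\hat u(t,\xi)&=e^{-ita(\xi)-i\Theta(t,\xi)}W(\xi)+o(1)\la\xi\ra^{-s},\label{as1}\\
u(t,vt)&=(ita''(\xi_v))^{-\frac12}e^{it\phi(v)-i\Theta(t,\xi_v)}W(\xi_v)+o(t^{-\frac12}),\label{as2}
\end{align}
uniformly in $\xi$ and $v$. The main term in \eqref{as2} is zero if $v\notin a'(\R)$. Locally uniformly in $\xi$,
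\begin{equation}\label{as3}
\Theta(t,\xi)=\Big(\frac{q_0(\xi)|W(\xi)|^2}{a''(\xi)}+o(1)\Big)\ln t.
\end{equation}
\end{theorem}

The range of $s$ cannot be enlarged, even for localized data.

\begin{theorem}\label{t:sharp}
Assume (H1), and suppose that $s$ is not admissible. Then there are a symbol $q$ satisfying (H2), (H3), and Schwartz data tending to zero in both $B^s_{1,1}$ and $X^{s-\frac12,s+\frac12}$, whose solutions satisfy
\[
\sup_{t>0}\big(\|u^n(t)\|_{B^{s-1/2}_{2,1}}+t^{\frac12}\|u^n(t)\|_{L^\infty}\big)\to\infty.
\]
If $\sigma\ge0$ and $s<-\sigma/3$, then $u^n(1)$ is unbounded in $\mathcal S'$.
\end{theorem}

For the classical cubic NLS, scaling removes all derivatives from the hypothesis.

\begin{corollary}\label{c:nls}
There are $\epsilon_0,C>0$ so that the solution to $iu_t+u_{xx}=\pm|u|^2u$ with data $u_0\in L^1\cap L^2$, $\|u_0\|_{L^1}\le\epsilon_0$, satisfies
\[
\|u(t)\|_{L^\infty}\le C|t|^{-\frac12}\|u_0\|_{L^1}.
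\]
\end{corollary}

To compare with \cite{IT}, apply the inequality $\|f\|_{L^1}^2\lesssim\|f\|_{L^2}\|xf\|_{L^2}$ to dyadic pieces. It gives $X^{s_0,s_1}\subset B^s_{1,1}$ if $s_1\le s_0+1$ and $2s<s_0+s_1$. This has three consequences.
\begin{enumerate}[label=(\roman*)]
\item On the line $s_1=s_0+1$, the threshold for global decay is $s_0=s_\sigma-\frac12$. For all $\sigma\le0$ this is the pair \eqref{ideal}. For $\sigma<0$ that pair itself is allowed, with $B^{s_j}_{2,1}$ in place of $H^{s_j}$.
\item Theorem~\ref{t:main} covers the data of \cite[Theorem 5]{IT} for $\sigma\le0$ and for $\sigma>\frac32$.
\item For $0<\sigma<\frac32$ the exponents stated there, namely $(-\frac{\sigma+1}2+,\frac{1-\sigma}2)$ for $\sigma\le1$ and $(-1,0)$ for $\sigma>1$, are too low, by Theorem~\ref{t:sharp}. The obstruction is a transfer from high to low frequencies just after $t=0$.
\end{enumerate}
We do not prove the weighted energy bounds of \cite{IT}, which are not available for our data. Nor do we obtain convergence rates, wave operators, or uniqueness for data outside $H^1$.

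\subsection{Earlier work}
For the cubic NLS, decay and modified scattering were established by Hayashi and Naumkin \cite{HN} with the weight $|x|^{\frac12+}$. Other proofs, with weighted data, are in \cite{DZ,LS,KP,IT-NLS}. Weighted sums of Dirac masses were studied by Banica and Vega \cite{BV}. For defocusing problems with nonlocalized data, Ifrim and Tataru \cite{IT-I,IT-IV} and Ifrim, Martinez and Tataru \cite{IMT} proved global $L^6$ and bilinear bounds; general dispersion relations are treated in \cite{IT-IV}. Those bounds are averaged in time. Unweighted pointwise decay is known for equations which scatter, see for instance \cite{FKVZ}. To our knowledge Corollary~\ref{c:nls} is new.

For the defocusing cubic NLS, Chen \cite{Chen} recently obtained $L^2$ asymptotics with a general phase by inverse scattering. The same paper gives smooth $L^1$ data for which an exactly logarithmic phase is impossible. Thus one should expect a correction such as the $o(1)$ in \eqref{as3}.

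\subsection{An overview of the paper}
In Section~\ref{s:linear} we test the solution with wave packets, as in \cite{IT-NLS,IT}, but along all lines rather than only the rays through the origin. The resulting norm is a rescaled version of Sj\"ostrand's \cite{Sj}, applied on the Fourier side. It represents the solution as an $\ell^1$ sum of \emph{atoms}, each emanating from its own point.

Section~\ref{s:cubic} estimates the interaction of three atoms over a dyadic time interval. We use normal forms \cite{Sh}, a Besov form of Bourgain's spaces \cite{Bo}, and the factorization of the resonance function from \cite{IT}. Apart from a real potential, three given atoms interact strongly during only boundedly many dyadic intervals.

In Section~\ref{s:global} the potential rotates the phases of the atoms, and everything else is turned into new atoms. Their total mass is $O(\epsilon^3)$. This accounting is modeled on Glimm's interaction estimates for conservation laws \cite{Gl}. Theorems~\ref{t:scat} and \ref{t:sharp} are proved in Sections~\ref{s:scat} and \ref{s:sharp}.

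\section{Wave packets and the linear flow}\label{s:linear}

\subsection{Dyadic decompositions and scales}
For $k\in\mathbb Z$ we define the frequency blocks
\[
I_k=\{\xi:|100\operatorname{arcsinh}\xi-k|\le1\},\qquad I_k^*=I_{k-1}\cup I_k\cup I_{k+1},\qquad\lambda_k=\cosh(k/100),
\]
so that $\la\xi\ra\approx|I_k|\approx\lambda_k$ on $I_k$. A function is \emph{smooth on the scale $h$} if its derivatives of order $n\ge0$ are $O(h^{-n})$. Let $1=\sum p_k$, with $p_k\ge0$ supported in $I_k$ and smooth on the scale $\lambda_k$. We set $P_k=p_k(D)$ and $\|u\|_{B^s_{p,1}}=\sum\lambda_k^s\|P_ku\|_{L^p}$.

In this section and the next we fix $T\in2^{\mathbb Z}$ and take $t\in[T,2T]$. All constants are independent of $T$. To each block we associate
\[
\rho_k=1+T\lambda_k^{\sigma+2},\qquad r_k=\frac{\rho_k^{1/2}}{\lambda_k},\qquad\ell_k=\frac{\rho_k}{\lambda_k},\qquad\cA_k=\frac{\lambda_k^{\sigma/2}}{r_k}.
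\]
Here $r$ is the width of a wave packet, while $\ell$ and $\cA$ are the length and amplitude of a normalized wave issued from a point. Omitting the index,
\begin{equation}\label{scales}
T\lambda^\sigma\le r^2,\qquad\ell=\lambda r^2,\qquad\cA^2\ell=\lambda^{\sigma+1},\qquad T\cA^2\le\min\{1,T\lambda^{\sigma+2}\},
\end{equation}
and $T\lambda^\sigma\approx r^2$ if $\rho\ge2$.

Let $G$ be a function of $n\le3$ variables, each restricted to boundedly many blocks around $I_k$. Suppose that $G$ is supported within $O(1/r)$ of a point $(\xi_i^0)$, and is smooth on the scale $1/r$ up to order $60$. The difference between $ta$ and its linearization at $\xi_i^0$ is smooth on that scale, so integration by parts gives
\begin{equation}\label{packet}
\Big|\int G\prod_ie^{\pm i((x-y_i)\xi_i-ta(\xi_i))}\,d\xi\Big|\lesssim r^{-n}\prod_i\Big\la\frac{x-X_i}r\Big\ra^{-20},\qquad X_i=y_i+ta'(\xi_i^0).
\end{equation}

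\subsection{Atoms}
A \emph{$k$-atom} of order $K$ with center $y$ is a function $f$ with
\[
\hat f=\lambda_k^{\sigma/2}e^{-iy\xi}g(\xi),\qquad\operatorname{supp}g\subset I_k,\qquad|\partial^ng|\le r_k^n\quad(0\le n\le K).
\]
Unless specified, $K=100$. Let $Z_k$ be the Banach space of sums $\sum c_jf_j$ of $k$-atoms, with norm $\inf\sum|c_j|$. It is translation invariant. We set
\[
\|f\|_Z=\sum_k\lambda_k^\alpha\|P_kf\|_{Z_k}.
\]
Throughout, $f$ denotes a profile and $w=e^{-itA}f$ the corresponding wave. For a function $F$ at time $t$ we write $[F]_k=\|P_ke^{itA}F\|_{Z_k}$.

A partition of unity on the scale $1/r$ splits the wave of an atom into packets,
\begin{equation}\label{split}
w=\cA\sum_\xi w^\xi,\qquad|w^\xi(x)|\lesssim\Big\la\frac{x-y-ta'(\xi)}r\Big\ra^{-20}.
\end{equation}
Here $\xi$ runs over a $1/r$-separated subset of $I_k$, and $w^\xi$ has frequency $\xi+O(1/r)$. An interval of length $r$ contains $O(1)$ of the points $ta'(\xi)$. Indeed, they are spaced by $\gtrsim r$ if $\rho\ge2$, and there are $O(1)$ of them otherwise. Hence
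\begin{equation}\label{atom}
|w(x)|\lesssim\cA\,\big\la r^{-1}\dist(x,y+ta'(I_k))\big\ra^{-19},\qquad|ta'(I_k)|\lesssim\ell.
\end{equation}

\subsection{Wave packet testing}
Fix a Schwartz function $\psi$ with $\|\psi\|_{L^2}=1$ and $\hat\psi$ supported in $[-10^{-3},10^{-3}]$. With $r=r_k$, define
\[
\gamma(y,\xi)=\la f,\psi_{y,\xi}\ra=\la w,e^{-itA}\psi_{y,\xi}\ra,\qquad\psi_{y,\xi}(x)=\psi\Big(\frac{x-y}r\Big)e^{ix\xi}.
\]
For $\xi\in I_k^*$, the packet $e^{-itA}\psi_{y,\xi}$ obeys the bound in \eqref{split}.

\begin{lemma}\label{l:test}
We have
\[
\|P_kf\|_{Z_k}\lesssim\lambda_k^{-\frac\sigma2}\int\sup_{\xi\in I_k^*}|\gamma(y,\xi)|\,\frac{dy}r\lesssim\sum_{|k'-k|\le3}\|P_{k'}f\|_{Z_{k'}}.
\]
In the first bound one may use atoms of any fixed order.
\end{lemma}

\begin{proof}
Write $f=\int|\psi((x-y)/r)|^2f\,dy/r$. The Fourier transform of the integrand is a constant times
\[
e^{-iy\xi}\int r\hat\psi(r(\xi-\xi'))e^{iy\xi'}\gamma(y,\xi')\,d\xi'.
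\]
After multiplication by $p_k$, this is an atom of any order, with coefficient $\lesssim\lambda^{-\sigma/2}\sup_{I_k^*}|\gamma(y,\cdot)|$. Grouping $y$ into intervals of length $r$ gives the first bound. For the second, two integrations by parts show that an atom with center $y_0$ has $|\gamma|\lesssim\lambda^{\sigma/2}\la(y-y_0)/r\ra^{-2}$.
\end{proof}

In particular $\|P_kf\|_{Z_k}\lesssim\lambda_k^{-\sigma/2}\|f\|_{L^1}$. Together with \eqref{atom}, this yields
\begin{equation}\label{embed}
\|w\|_{B^{s-1/2}_{2,1}}+\|\la\xi\ra^s\hat w\|_{L^\infty}+t^{\frac12}\|w\|_{B^\alpha_{\infty,1}}\lesssim\|f\|_Z\lesssim\|f\|_{B^s_{1,1}}.
\end{equation}

\begin{lemma}\label{l:two}
a) Let $F=\cA\sum_\xi F^\xi$, with $\xi$ as in \eqref{split} for a block $k'=k+O(1)$. Suppose that $F^\xi$ has frequency $\xi+O(h+1/r)$ and $|F^\xi|\lesssim\la(x-y-ta'(\xi))/r\ra^{-19}$. Then $[F]_k\lesssim1+hr$. In particular, if $U$ has frequency $O(h)$, then
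\begin{equation}\label{mult}
[Uw]_k\lesssim(1+hr)\|U\|_{L^\infty}\|f\|_{Z_{k'}}.
\end{equation}
b) For all $F$, $x_0$ and $L>0$,
\begin{equation}\label{crude}
[F]_k\lesssim\lambda_k^{-\frac\sigma2}(L+\ell_k)^{\frac12}\|\la(x-x_0)/L\ra F\|_{L^2}.
\end{equation}
If $\rho_k\le2$, then also $[F]_k\lesssim\lambda_k^{-\sigma/2}\|F\|_{L^1}$.
\end{lemma}

\begin{proof}
a) Test with the packet at $(y',\xi')$. Only $|\xi-\xi'|\lesssim h+1/r$ contributes, and then $t|a'(\xi)-a'(\xi')|\lesssim r(1+hr)$. Summing over $\xi$ gives
\[
|\gamma(y',\xi')|\lesssim\cA r\Big\la\frac{y-y'}{r(1+hr)}\Big\ra^{-2}.
\]
Since $\cA r=\lambda^{\sigma/2}$, Lemma~\ref{l:test} applies.

b) It suffices to estimate $e^{itA}\tilde P_kF$ in $L^1$, where $\tilde P_k$ is slightly wider than $P_k$. Fix $\xi_0\in I_k$. Since $xe^{itA}=e^{itA}(x-ta'(D))$, the $L^2$ norm of this function with the weight $\la(x-x_0+ta'(\xi_0))/(L+\ell)\ra$ is controlled by the norm in \eqref{crude}. Then use the Cauchy--Schwarz inequality. If $\rho\le2$, then $e^{itA}\tilde P_k$ is bounded on $L^1$.
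\end{proof}

Consider three atoms in blocks $k_1,k_2,k_3$ and an output block $k_4$. We abbreviate $\lambda_{k_i}$ to $\lambda_i$, and similarly for the other scales. Part (b) and \eqref{atom} give, for each $j\le3$,
\begin{equation}\label{product}
[w_1\bar w_2w_3]_{k_4}\lesssim\cA_1\cA_2\cA_3\lambda_4^{-\frac\sigma2}\times
\begin{cases}
\ell_j^{1/2}(\ell_j+\ell_4)^{1/2}&\text{always},\\
\ell_j&\text{if }\rho_4\le2\text{ or }\ell_4\lesssim\ell_j.
\end{cases}
\end{equation}

\section{Bounds for the cubic term}\label{s:cubic}

We use the notation
\[
\eta=\xi_1-\xi_2=\xi_4-\xi_3,\qquad\zeta=\xi_3-\xi_2,\qquad\Pi=(\lambda_1\lambda_2\lambda_3)^\alpha,\qquad\Gamma(x)=\min\{x,1/x\}^{\frac12},
\]
with $\Gamma(0)=0$. The sum of $\Gamma$ over a geometric sequence is bounded in terms of the ratio only. The resonance function is
\begin{equation}\label{Phi}
\Phi=a(\xi_1)-a(\xi_2)+a(\xi_3)-a(\xi_4)=-\int_0^\eta\!\!\int_0^\zeta a''(\xi_2+\theta+\theta')\,d\theta'd\theta.
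\end{equation}
Let $Q_m$ be the form with symbol $m$, which may depend on $t$, and set
\[
\cQ_m(f_1,f_2,f_3)=e^{itA}Q_m(w_1,\bar w_2,w_3),\qquad\cI_m=\int_T^t\cQ_m\,dt'.
\]
If $m$ is a bump function adapted to a box in some linear coordinates, then its Fourier transform is integrable. Hence $Q_m$ is an integrable superposition of products of translates. As in \cite{IT}, we call this \emph{separation of variables}.

\subsection{Function spaces and the normal form}
For $f\in H^1([T,2T];Z_k)$ and $M\ge1$ let
\[
\|f\|_*^2=\frac1T\int_T^{2T}\|f\|_{Z_k}^2\,dt,\qquad\|f\|_M=M^{\frac12}\|f\|_*+M^{-\frac12}T\|\partial_tf\|_*.
\]
Then $\sup_t\|f\|_{Z_k}\lesssim\|f\|_M$. Let $S_k\subset C([T,2T];Z_k)$ be the Banach space of sums $\sum f_M$ over dyadic $M\ge1$, with norm $\inf\sum\|f_M\|_M$. We set $\|f\|_S=\sum\lambda_k^\alpha\|P_kf\|_{S_k}$.

Fix four blocks. A symbol $m$ has \emph{type $(N,M)$} if
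\[
T\cQ_{m'}:Z_{k_1}\times Z_{k_2}\times Z_{k_3}\to Z_{k_4}
\]
has norm $\lesssim N$ for $m'=m$ and, when $M>1$, also for $m'=Mm/(T\Phi)$ and $m'=M\partial_tm/\Phi$.

\begin{lemma}\label{l:nf}
If $m$ has type $(N,M)$, then
\[
\|\cI_m(f_1,f_2,f_3)\|_{S_{k_4}}\lesssim NM^{-\frac12}\prod\|f_i\|_{S_{k_i}}.
\]
More precisely, let $\|f_i\|_{M_i}\le1$ and $M_*=\max M_i$. Let $N'$ bound $T\|\cQ_{m'}(f_1,f_2,f_3)\|_*$ for the first two symbols $m'$ above. Then
\begin{equation}\label{nf}
\|\cI_m\|_{S_{k_4}}\lesssim M^{-\frac12}\big(N'+N\Gamma(M/M_*)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since one can take $N'\lesssim N$, it suffices to prove \eqref{nf}. If $M\le M_*$, estimate the factor with $M_i=M_*$ in $L^2_t$ and the others in $L^\infty_t$. This gives $\|\cI_m\|_1\lesssim T\|\cQ_m\|_*\lesssim NM_*^{-1/2}$.

If $M>M_*$, let $B=\cQ_{im/\Phi}(f_1,f_2,f_3)$. Then $\partial_tB=\cQ_m+R$, where $R$ collects the time derivatives of $m$ and of the $f_i$. Thus $\cI_m=B-B(T)-\int_T^tR\,dt'$, with
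\[
\|B(T)\|_{Z_{k_4}}+T\|R\|_*\lesssim NM_*^{\frac12}M^{-1},\qquad\|B\|_M\lesssim M^{-\frac12}(N'+T\|R\|_*).
\]
Measure $B$ in $\|\cdot\|_M$ and the other two terms in $\|\cdot\|_1$.
\end{proof}

We call $f(t)$ a \emph{slow atom} if $f$ and $T\partial_tf$ are bounded multiples of atoms of order $101$ with a fixed center. For three slow atoms $M_*=1$, and the proof only uses the bound $N$ for atoms with the same three centers.

\subsection{Balanced interactions}
A triple of blocks is \emph{balanced} if $|k_i-k_j|\le3$ for all $i,j\le3$. Then only $|k_4-k_1|\le10$ contributes. We denote by $\lambda,\rho,r,\ell$ the scales of the block $\min\{k_1,k_2,k_3\}$. For atoms with centers $y_i$ we write $d_{ij}=|y_i-y_j|$ and $d=\max d_{ij}$.

When $\rho\ge2$, we split $qp_{k_4}(\xi_4)$ into dyadic pieces $|\eta|\approx h$, $|\zeta|\approx h'$, with $1/r\le h,h'\lesssim\lambda$. The value $h=1/r$ stands for $|\eta|\lesssim1/r$, and likewise for $h'$. Set
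\[
\theta_h=\Gamma\Big(\frac{d_{12}+r}{hr^2}\Big)^6,\qquad\theta'_{h'}=\Gamma\Big(\frac{d_{23}+r}{h'r^2}\Big)^6.
\]

\begin{lemma}\label{l:bal}
Let $\rho\ge2$, and let $m$ be smooth on the scale $1/r$ and supported in one such piece. Then for three atoms
\[
T\|\cQ_m(f_1,f_2,f_3)\|_{Z_{k_4}}\lesssim N\theta_h\theta'_{h'},\qquad N=1+\frac{hh'r}\lambda.
\]
\end{lemma}

\begin{proof}
Split the atoms into packets at frequencies $\xi_1,\xi_2,\xi_3$, and test with a packet at $(y_4,\xi_4)$. By \eqref{packet}, each term is bounded by $\cA^3\int\prod_{i=1}^4\la(x-X_i)/r\ra^{-20}dx$. It vanishes unless
\[
|\xi_1-\xi_2|+r^{-1}\approx h,\qquad|\xi_3-\xi_2|+r^{-1}\approx h',\qquad\xi_4=\xi_1-\xi_2+\xi_3+O(r^{-1}).
\]
The first condition gives $t|a'(\xi_1)-a'(\xi_2)|+r\approx hr^2$, and hence $\la(X_1-X_2)/r\ra^{-3}\lesssim\theta_h$. In the same way $\la(X_3-X_2)/r\ra^{-3}\lesssim\theta'_{h'}$. Since $|a'''|\lesssim\lambda^{\sigma-1}$, we also have
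\[
X_1-X_2+X_3-X_4=y_1-y_2+y_3-y_4+O(rN).
\]
Extracting these gains uses at most $8$ powers of each weight. Summing over $\xi_1,\xi_2,\xi_3$ and integrating in $x$, we obtain
\[
|\gamma(y_4,\xi_4)|\lesssim\cA^3r\,\theta_h\theta'_{h'}\Big\la\frac{y_1-y_2+y_3-y_4}{rN}\Big\ra^{-2}.
\]
We conclude by Lemma~\ref{l:test} and \eqref{scales}.
\end{proof}

\begin{proposition}\label{p:bal}
a) For a balanced triple,
\[
\|\cI_q(f_1,f_2,f_3)\|_S\lesssim\Pi\min\{1,T\lambda^{\sigma+2}\}\prod\|f_i\|_{S_{k_i}}.
\]
b) Suppose that $\rho\ge2$, that the $f_i$ are slow atoms, and that either $\min\{d_{12},d_{23}\}>r$ or $d>\ell$. Then
\[
\|\cI_q(f_1,f_2,f_3)\|_S\lesssim\Pi\kappa_0,\qquad\kappa_0=\sum_{d'\in\{d_{12},d_{23}\}}\big(\Gamma(d'/r)+\Gamma(d'/\ell)\big).
\]
\end{proposition}

\begin{proof}
a) If $\rho<2$, separation of variables and \eqref{product} give type $(T\cA^2,1)$, which suffices. Let $\rho\ge2$. Since $\sum\theta_h+\sum\theta'_{h'}\lesssim1$, the sum of all pieces with $\min\{h,h'\}=1/r$ has type $(1,1)$.

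On any other piece, \eqref{Phi} shows that $\Phi$ is $\eta\zeta\lambda^\sigma$ times a function of size $1$, smooth on the scale $\lambda$. So the piece has type $(N,hh'r^2)$. By Lemma~\ref{l:nf} it contributes
\begin{equation}\label{gain}
(hh'r^2)^{-\frac12}+(hh')^{\frac12}\lambda^{-1}\lesssim(hr)^{-\frac12}+(h/\lambda)^{\frac12},
\end{equation}
and the left side is summable in $h,h'$.

b) Now each piece carries the extra factor $\theta_h\theta'_{h'}$. If $d>\ell$, one of $d_{12},d_{23}$ exceeds $\ell/2$. Since $hr^2,h'r^2\lesssim\ell$, we get $\sum\theta_h\theta'_{h'}\lesssim\kappa_0$. If $d_{12},d_{23}>r$, the pieces with $h=1/r$ or $h'=1/r$ contribute $O(r/d_{12}+r/d_{23})$. For the others, multiply the right side of \eqref{gain} by $\theta_h\theta'_{h'}$ and sum. This gives $O(\Gamma(d_{12}/r)+\Gamma(d_{12}/\ell))$.
\end{proof}

In the remaining case two atoms act on the third as a potential. Fix a real even $\chi\in C_0^\infty$, equal to $1$ near $0$, and define
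\begin{equation}\label{V}
U_{12}=\chi(rD)(w_1\bar w_2),\qquad V_{123}(t,\xi)=q_0(\xi)\,U_{12}(t,y_3+ta'(\xi)).
\end{equation}

\begin{proposition}\label{p:res}
Consider a balanced triple of atoms with $\rho\ge2$, $d_{12}\le r$ and $d\le\ell$. Suppose that $|\partial^ng_i|\lesssim\omega_ir^n$ for $1\le n\le100$ and $i=1,2$, where $\omega_i\lesssim1$. Set
\[
\delta_{12}=\omega_1+\omega_2+d_{12}/r+\rho^{-\frac12}.
\]
Then, for $n\ge1$,
\begin{gather}
\|w_1\bar w_2-U_{12}\|_{L^\infty}+r^n\|\partial_x^nU_{12}\|_{L^\infty}+r^{-n}\|\partial_\xi^nV_{123}\|_{L^\infty(I_{k_3})}\lesssim_n\delta_{12}/T,\label{smooth}\\
T\|\cQ_q(f_1,f_2,f_3)-V_{123}(t,D)f_3\|_Z\lesssim\Pi\,(\delta_{12}+d_{23}/\ell).\label{res}
\end{gather}
\end{proposition}

\begin{proof}
Up to a constant of size $\lambda^\sigma$, we have $w_1\bar w_2=\iint e^{i\varphi}G\,d\xi_1d\xi_2$, where
\[
\varphi=(x-y_1)(\xi_1-\xi_2)-t(a(\xi_1)-a(\xi_2)),\qquad G=g_1(\xi_1)\overline{g_2(\xi_2)}e^{i(y_2-y_1)\xi_2}.
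\]
The derivatives of $G$ of order $n\ge1$ are $O(\delta_{12}r^n)$. The function $b=(\xi_1-\xi_2)/(a'(\xi_1)-a'(\xi_2))$ is $\lambda^{-\sigma}$ times a function smooth on the scale $\lambda$, and $\xi_1-\xi_2=-t^{-1}b\,(\partial_1+\partial_2)\varphi$. Integrating by parts, $\partial_x$ acts on the amplitude as $G\mapsto t^{-1}(\partial_1+\partial_2)(bG)$. Splitting into packets and using \eqref{packet}, we obtain
\begin{equation}\label{dW}
\|\partial_x^n(w_1\bar w_2)\|_{L^\infty}\lesssim\delta_{12}T^{-1}r^{-n},\qquad n=1,2.
\end{equation}
Bernstein's inequality and the chain rule now give \eqref{smooth}.

We prove \eqref{res} by three replacements. First we replace $q$ by $q_0(\xi_3)$. On the piece $(h,h')$ the difference has size $(h+h')/\lambda$, while $\theta_h\approx(hr)^{-3}$ and $N\lesssim hr$. By Lemma~\ref{l:bal} the error is
\[
\lesssim\sum_{h,h'}\frac{h+h'}\lambda(hr)^{-2}\theta'_{h'}\lesssim\frac{d_{23}+r}\ell=\frac{d_{23}}\ell+\rho^{-\frac12}.
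\]
We are left with $w_1\bar w_2\tilde w$, where $\tilde w=q_0(D)w_3$.

Next we replace $w_1\bar w_2$ by $U_{12}$. By \eqref{dW}, the part of the difference at frequency $h\gtrsim1/r$ has size $\delta_{12}T^{-1}(hr)^{-2}$. So \eqref{mult} bounds the error by $\delta_{12}$.

Finally we split $\tilde w$ into packets. On the packet centered at $X$, both $U_{12}(x)$ and $U_{12}(y_3+ta'(D))$ act as multiplication by $U_{12}(X)$. By \eqref{smooth} and \eqref{packet}, the errors are $\delta_{12}/T$ times terms as in Lemma~\ref{l:two}(a), with $h=1/r$.
\end{proof}

\subsection{Unbalanced interactions}
Now let the triple be unbalanced, and order its frequencies as $\mu\le\nu\le\lambda$. Only $\lambda_4\lesssim\lambda$ contributes. We can choose $i,j\le3$ with $|k_i-k_j|\ge4$, $\lambda_i\approx\mu$ and $\lambda_j\approx\lambda$. Set
\[
\mathsf v=\dist(a'(I_{k_i}),a'(I_{k_j})),\qquad z=T\mu\mathsf v.
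\]
Then $\mathsf v\gtrsim\mu^{\sigma+1}+\lambda^{\sigma+1}$, and $|a'(\xi_i)-a'(\xi_j)|\approx\mathsf v$ on the two blocks. If $\sigma=-1$, we also have $\mathsf v\gtrsim\ln(\lambda/\mu)$.

\begin{proposition}\label{p:unbal}
Let $s$ be admissible, and let $m$ and $T\partial_tm$ satisfy the bounds in (H2). Then for an unbalanced triple
\[
\|\cI_m(f_1,f_2,f_3)\|_S\lesssim\Pi\min\{1,z\}^{\frac12}\prod\|f_i\|_{S_{k_i}}.
\]
\end{proposition}

\begin{proof}
\textbf{1. The decomposition.} Fix $k_4$, and localize $m$ to slight enlargements of the four blocks. Since $|\xi_i-\xi_j|\gtrsim\lambda$, one of $|\eta|,|\zeta|$ is $\gtrsim\lambda$. By a smooth cutoff and the symmetry $1\leftrightarrow3$, we may assume $|\zeta|\approx\lambda$. We split into a \emph{lowest} piece $|\eta|\le2h_0$, where $h_0=1/(8r_4)$, and pieces $h/2\le|\eta|\le2h$, where $h=2^nh_0$, $n\ge1$. For the lowest piece we separate variables and use $M=1$.

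For the other pieces, let $J$ be the convex hull of $\xi_1,\dots,\xi_4$. By \eqref{Phi},
\[
|\Phi|=\int_Ja''(\theta)\min\{\dist(\theta,\partial J),|\eta|,|\zeta|\}\,d\theta.
\]
It follows that for $\xi,\xi'\in J$,
\begin{align}
|\Phi|&\gtrsim\min\{h,\la\xi\ra\}\la\xi\ra^{\sigma+1},\label{L1}\\
|\Phi|&\gtrsim e\,|a'(\xi)-a'(\xi')|,\qquad e=\min\{h,\la\xi\ra,\la\xi'\ra\}.\label{L2}
\end{align}
For \eqref{L1}, integrate over a subinterval of $J$ next to $\xi$, of length a small multiple of $\la\xi\ra$. For \eqref{L2}, the weight is $\gtrsim e$ on $[\xi,\xi']$ except within $e/2$ of the endpoints. Those two parts are controlled by \eqref{L1}.

Label $\xi_1,\xi_2$ as $\xi_-,\xi_+$ so that $\lambda_-\le\lambda_+$, and label $\xi_3,\xi_4$ as $\xi'_-,\xi'_+$ in the same way. Then $\lambda_+,\lambda'_+\gtrsim h$. In the coordinates $(\eta,\xi_-,\xi'_-)$, our piece is a bump function adapted to a box with sides $(h,\lambda_-,\lambda'_-)$. Derivatives of $\Phi$ on these scales are $O(|\Phi|)$, as follows.
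\begin{itemize}
\item We have $\partial_\eta\Phi=a'(\xi_+)-a'(\xi'_+)$, and \eqref{L2} applies.
\item A higher derivative which involves $\eta$ is, after scaling, $O(h\lambda_+^{\sigma+1}+h(\lambda'_+)^{\sigma+1})$, and \eqref{L1} applies.
\item We have $\partial_{\xi_-}^n\Phi=a^{(n)}(\xi_1)-a^{(n)}(\xi_2)$. If $h\ll\lambda_-$, use the mean value theorem and \eqref{L1}. Otherwise use \eqref{L2} for $n=1$, and \eqref{L1} on each term for $n\ge2$. The variable $\xi'_-$ is similar, and mixed derivatives in $\xi_-,\xi'_-$ vanish.
\end{itemize}
Thus we can separate variables in all the symbols required for type $(N,M)$, whenever $1\le M\lesssim T\inf|\Phi|$. It remains to estimate $N$ for products of atoms, keeping the cutoffs in $\eta$ and $\xi_4$ if we wish.

\medskip
\textbf{2. The pieces with $h\le\lambda_4/8$, when $\rho_4\ge2$.} Here $k_4=k_3+O(1)$, and \eqref{mult} gives $N=T\cA_1\cA_2(1+hr_4)$. Except for the lowest piece, \eqref{L1} allows $M\approx h\lambda_4r_4^2$. So $NM^{-1/2}\lesssim T\cA_1\cA_2(h/\lambda_4)^{1/2}$, and the total is $O(T\cA_1\cA_2)$. This is $\lesssim\min\{1,z\}^{1/2}$. Indeed, if $\mu\in\{\lambda_1,\lambda_2\}$ we use \eqref{scales}, and otherwise $z\gtrsim T\lambda_3^{\sigma+2}\gtrsim1$.

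\medskip
\textbf{3. The remaining pieces.} There are $O(1)$ of these for each $k_4$. Apart from the lowest piece, they have $h\approx\max\{\lambda_3,\lambda_4\}$. By \eqref{L1} we may then take
\begin{equation}\label{M}
M\gtrsim\rho_4+T\max\{\mu,\lambda_4\}\lambda^{\sigma+1}.
\end{equation}
The lowest piece remains only if $\rho_4<2$ and $\lambda_3\approx\lambda_4$. Below we index scales by their frequency.

\smallskip
\emph{a) $\lambda_4\approx\lambda$, or $\sigma<-1$.} Then $\ell_\lambda\lesssim\ell_4$ and $M\gtrsim\rho_4$. Using \eqref{product} with $\ell_\lambda$,
\[
NM^{-\frac12}\lesssim T\cA_\mu\cA_\nu(\lambda/\lambda_4)^{\frac{\sigma+1}2}\lesssim\min\{1,z\}^{\frac12}(\lambda/\lambda_4)^{\frac{\sigma+1}2}.
\]
This is summable in $k_4$.

\smallskip
From now on $\sigma\ge-1$ and $\lambda_4\ll\lambda$, so that $\nu\approx\lambda$. Set $z_0=T\mu\lambda^{\sigma+1}\lesssim z$. The second case of \eqref{product} applies to every input of frequency $\gtrsim\lambda_4$. With $\ell_\lambda$, and since $\cA_\mu\le\mu^{(\sigma+2)/2}$, it gives
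\begin{equation}\label{early}
N\lesssim z_0(\mu/\lambda_4)^{\frac\sigma2}.
\end{equation}

\emph{b) $\lambda_4\lesssim\mu$.} Using $\ell_\mu$ instead, $N\lesssim\rho_\mu^{1/2}(\mu/\lambda_4)^{\sigma/2}$. We have $M\gtrsim\rho_\mu$ by \eqref{M}, while for the lowest piece $\rho_\mu\approx1$. Hence $NM^{-1/2}\lesssim\min\{1,z_0\}(\mu/\lambda_4)^{\sigma/2}$. To sum we need
\begin{equation}\label{adm}
\mu^{\frac\sigma2}\sum_{\lambda_4\lesssim\mu}\lambda_4^s\lesssim\mu^{3\alpha}.
\end{equation}
This is clear if $s>0$. If $s\le0$, admissibility gives $\sigma>0$ and $3\alpha\ge\sigma/2$, with strict inequality when $s=0$. So \eqref{adm} holds again.

\smallskip
\emph{c) $\mu\ll\lambda_4$.} The lowest piece does not occur, and $M\gtrsim z_0\lambda_4/\mu$. If $z_0\le1$ we use \eqref{early}. If $z_0\ge1$, then $\ell_\mu+\ell_4\lesssim T\lambda^{\sigma+1}$, and we use the first case of \eqref{product} with $\ell_\mu$. Both give
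\begin{equation}\label{mid}
N\lesssim\min\{1,z_0\}^{\frac12}(\mu/\lambda_4)^{\frac{\sigma+1}2}(T\lambda_4\lambda^{\sigma+1})^{\frac12}.
\end{equation}
The last factor is $\lesssim M^{1/2}$, so we can sum in $k_4$ if $\sigma>-1$.

\medskip
\textbf{4. Case (c) for $\sigma=-1$.} Now \eqref{mid} reads $N\lesssim\min\{1,T\mu\}^{1/2}(T\lambda_4)^{1/2}$. The range $T\lambda_4\le1$ is summable with $M=1$. For $T\lambda_4\ge1$, \eqref{L2} allows $M\approx T\lambda_4\ln(\lambda/\lambda_4)$. We reduce to inputs with $\|f_i\|_{M_i}\le1$ and use \eqref{nf}. Its second term is summable, because $M$ grows geometrically with $\lambda_4$.

For the first term let $\Lambda=\ln(\lambda/\mu)$. We claim that
\begin{equation}\label{bilinear}
\|w_\mu w_\lambda\|_{L^2([T,2T]\times\R)}\lesssim\Lambda^{-\frac12}.
\end{equation}
For free waves with $L^2$-normalized data, this follows from Plancherel's theorem, since $(\xi,\xi')\mapsto(\xi+\xi',a(\xi)+a(\xi'))$ is injective with Jacobian $\gtrsim\Lambda$ on the two blocks. In general, $Z_k\subset L^2$ uniformly when $\sigma=-1$. So the coefficients of the cosine series of $f_i$ in time satisfy $\sum_n(M_i+n^2/M_i)\|f_{i,n}\|_{L^2}^2\lesssim1$. Hence $\sum_n\|f_{i,n}\|_{L^2}\lesssim1$, and \eqref{bilinear} follows.

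Decompose the third input into atoms at each time, and apply \eqref{crude} with $L=\ell_\lambda\approx\ell_4\approx T$. This bounds $[\,\cdot\,]_{k_4}$ of the triple product by $\lambda_4^{1/2}\|w_\mu w_\lambda\|_{L^2_x}$. The bound \eqref{bilinear} is uniform under separate translations, and the kernels from Step 1 have an integrable majorant independent of $t$. Combining with \eqref{mid}, we can take $N'\lesssim(T\lambda_4)^{1/2}\min\{T\mu,\Lambda^{-1}\}^{1/2}$. Finally,
\[
\sum_{k_4}M^{-\frac12}N'\lesssim\min\{T\mu,\Lambda^{-1}\}^{\frac12}\sum_{1\le n\lesssim\Lambda}n^{-\frac12}\lesssim\min\{1,z\}^{\frac12}.\qedhere
\]
\end{proof}

Two atoms with different velocities meet only once. This gives a gain at large times as well.

\begin{proposition}\label{p:pass}
For an unbalanced triple of slow atoms, $\|\cI_q(f_1,f_2,f_3)\|_S\lesssim\Pi\kappa$, where
\[
\kappa=z^{\frac12}\ \text{ if }z\le1,\qquad\kappa=z^{-\frac12}+\Gamma\Big(\frac{|y_i-y_j|}{T\mathsf v}\Big)\ \text{ if }z>1.
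\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p:unbal}, we may assume that $z>1$ and that $|y_i-y_j|/(T\mathsf v)$ is very large or very small. Then
\[
\Delta=y_i-y_j+t(a'(\xi_i)-a'(\xi_j))
\]
satisfies $|\Delta|\gtrsim T\mathsf v$. Localized to the two blocks, $T\mathsf v/\Delta$ is a symbol as in Proposition~\ref{p:unbal}. Up to sign, $\Delta$ is the derivative of the phase in $\widehat{\cQ}_q$ when $\xi_i,\xi_j$ vary and the other two frequencies stay fixed. Integrate by parts once in this direction. The derivative falls on $g_i$, $g_j$ or $q/\Delta$. Applying Proposition~\ref{p:unbal} to each term, we gain
\[
\frac{r_i+r_j}{T\mathsf v}\lesssim z^{-1}+z^{-\frac12},
\]
where we used $\mu(\lambda_i^\sigma+\lambda_j^\sigma)\lesssim\mathsf v$.
\end{proof}

\section{Global solutions}\label{s:global}

\subsection{The problem on a dyadic time interval}
For the profile $f=e^{itA}u$, the equation on $[T,2T]$ is
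\[
f=f(T)-i\cI_q(f,f,f).
\]
By Propositions~\ref{p:bal}(a) and \ref{p:unbal}, $\cI_q$ is bounded from $S^3$ to $S$. So for $f(T)$ small in $Z$, Picard iteration yields a unique small solution in $S$, which we call the \emph{local solution}. Moreover, any small $\tilde f\in S$ satisfies
\begin{equation}\label{stable}
\|f-\tilde f\|_S\le2\|\tilde f-f(T)+i\cI_q(\tilde f,\tilde f,\tilde f)\|_S.
\end{equation}

\subsection{The induction on dyadic times}

\begin{proposition}\label{p:global}
Let $T_0\in2^{\mathbb Z}$, and suppose that $\|f(T_0)\|_Z\le\epsilon\ll1$. Then the local solutions continue for all $t\ge T_0$, with $\|f\|_S\lesssim\epsilon$ on every dyadic interval.
\end{proposition}

\begin{proof}
\textbf{1. The ansatz.} We build a countable family of atoms. The $j$-th has a coefficient $c_j>0$, a block $k_j$, a center $y_j$ and a dyadic birth time $T_j$. At that time it is an atom of order $101$, with amplitude $g_j^0$. Afterwards only its phase changes:
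\begin{equation}\label{ansatz}
\hat f_j(t,\xi)=\lambda_j^{\sigma/2}e^{-iy_j\xi}g_j,\qquad g_j=e^{-i\vartheta_j(t,\xi)}g_j^0(\xi),\qquad\vartheta_j(T_j)=0.
\end{equation}
On $[T,2T]$, and for $\xi\in I_{k_j}$, we require
\begin{equation}\label{ode}
\partial_t\vartheta_j=V_j:=\sum_{i,l}c_ic_l\,n_{ilj}V_{ilj}.
\end{equation}
The sum is over atoms born by time $T$, and $V_{ilj}$ is defined in \eqref{V}. The weight $n_{ilj}$ is zero unless the triple is balanced with $\rho\ge2$. In that case, with the scales and the diameter $d$ of the triple,
\[
n_{ilj}=1_{\{d_{il}\le r\}}1_{\{d\le\ell\}}\big(2-1_{\{d\le r\}}\big).
\]
Since $n_{ilj}=n_{lij}$, and $\overline{V_{ilj}}=V_{lij}$ by (H3), the potential $V_j$ is real. We measure its variation by
\[
\beta_j(T)=\max_{1\le n\le101}\ \sup_{t\in[T,2T]}Tr_j^{-n}\|\partial_\xi^nV_j\|_{L^\infty(I_{k_j})}.
\]

By Lemma~\ref{l:test}, $f(T_0)=\sum c_jf_j(T_0)$ with $\sum c_j\lambda_j^\alpha\le C_0\epsilon$. Our induction hypothesis, for the atoms born by time $T$, is
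\begin{equation}\label{hyp}
f(T)=\sum c_jf_j(T),\qquad\sum c_j\lambda_j^\alpha\le2C_0\epsilon,\qquad\sup_j\sum_{T'<T}\beta_j(T')\le1.
\end{equation}

\medskip
\textbf{2. The phases.} We solve \eqref{ode} for the real increments $\vartheta_j(t)-\vartheta_j(T)$, in the unit ball of the norm $\sup_{j,t}\max_{n\le101}r_j^{-n}\|\partial_\xi^n\cdot\|_{L^\infty}$. By \eqref{hyp}, on this ball each $f_j$ is a bounded multiple of an atom, with Lipschitz dependence on the increment. Bernstein's inequality gives $|\partial_\xi^nV_{ilj}|\lesssim r^n\|w_i\|_{L^\infty}\|w_l\|_{L^\infty}$. Hence $TV_j$ has size and Lipschitz constant $O(\epsilon^2)$, and the contraction principle applies. The resulting $f_j$ are slow atoms, and $\beta_j(T)\lesssim\epsilon^2$.

If $\beta_j(T')\ne0$, then $T'\lambda_j^{\sigma+2}\gtrsim1$, so that $r_j(T')/r_j(T)\approx(T'/T)^{1/2}$. Therefore $|\partial^ng_j|\lesssim\omega_jr_j^n$ for $1\le n\le101$, where
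\[
\omega_j(T)=\frac{r_j(T_j)}{r_j(T)}+\sum_{T'\le T}\Big(\frac{T'}T\Big)^{\frac12}\beta_j(T').
\]
The sum of $\omega_j(T')$ over $T_j\le T'\le T$ with $T'\lambda_j^{\sigma+2}\gtrsim1$ is $O(1)$. When $\rho\ge2$, the scale $r$ grows like $T^{1/2}$. So for any two atoms, the sum of $\delta_{il}(T')$ over the times when $n_{ilj}\ne0$ is $O(1)$. Now \eqref{smooth} gives
\[
\sum_{T'\le T}\beta_j(T')\lesssim\sum_{i,l}c_ic_l\lesssim\epsilon^2,
\]
which recovers the last condition in \eqref{hyp}.

\medskip
\textbf{3. The error.} Let $\tilde f=\sum c_jf_j$, so that $\|\tilde f\|_S\lesssim\epsilon$. We label three arbitrary atoms by $1,2,3$ and sum over all choices. Then
\[
\cQ_q(\tilde f,\tilde f,\tilde f)-i\partial_t\tilde f=\sum c_1c_2c_3E_{123},
\]
where
\[
E_{123}=\cQ_q(f_1,f_2,f_3)-\tfrac12n_{123}V_{123}(t,D)f_3-\tfrac12n_{321}V_{321}(t,D)f_1.
\]
We claim that $\|\int_T^tE_{123}\,dt'\|_S\lesssim\Pi\kappa_{123}(T)$. For an unbalanced triple, $\kappa_{123}$ is given by Proposition~\ref{p:pass}. For a balanced triple with $\rho<2$, Proposition~\ref{p:bal}(a) gives $\kappa_{123}=T\lambda^{\sigma+2}$. For a balanced triple with $\rho\ge2$ we take
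\[
\kappa_{123}=\omega_1+\omega_2+\omega_3+\rho^{-\frac12}+\kappa_0,
\]
and consider the three possible values of $\bar n=\frac12(n_{123}+n_{321})$.
\begin{itemize}
\item If $\bar n=0$, then Proposition~\ref{p:bal}(b) applies.
\item If $\bar n=1$, we use \eqref{res} and the symmetry of $q$.
\item If $\bar n=2$, then $d_{12},d_{23}\le r<d$. So $\kappa_0\gtrsim1$, and each term of $E_{123}$ can be bounded separately.
\end{itemize}
This proves the claim.

In all cases, the sum of $\kappa_{123}(T')$ over the dyadic times $T'\le T$ at which the three atoms exist is $O(1)$, \emph{uniformly in their frequencies and centers}. This follows from Step 2 and from the geometric growth of $z$ and, for $\rho\ge2$, of $\rho,r,\ell$. Let $\mathcal E(T)=\|f-\tilde f\|_S$ on $[T,2T]$. By \eqref{stable},
\begin{equation}\label{glimm}
\sum_{T'\le T}\mathcal E(T')\lesssim\sum c_1c_2c_3\,\Pi\sum_{T'\le T}\kappa_{123}(T')\lesssim\epsilon^3.
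\end{equation}

\medskip
\textbf{4. New atoms.} Using Lemma~\ref{l:test}, we decompose $f(2T)-\tilde f(2T)$ into atoms born at time $2T$, with $\sum c_j\lambda_j^\alpha\lesssim\mathcal E(T)$. By \eqref{glimm}, the total over all generations is at most $C_0\epsilon+O(\epsilon^3)\le2C_0\epsilon$. Thus \eqref{hyp} holds at time $2T$.
\end{proof}

\subsection{Conclusion}
It remains to start the evolution at $t=0$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose a nondecreasing weight $\mathsf m\ge1$, tending to infinity, with
\[
\mathsf m(2\lambda)\le2\mathsf m(\lambda),\qquad\sum_k\mathsf m(\lambda_k)\lambda_k^s\|P_ku_0\|_{L^1}\le2\epsilon.
\]
The output frequency of $Q$ is at most comparable to the largest input frequency. Hence all the preceding estimates also hold with $\lambda^\alpha\mathsf m(\lambda)$ in place of $\lambda^\alpha$. Let $u^n$ be the solution given by Proposition~\ref{p:global} with $T_0=2^{-n}$ and $f^n(T_0)=u_0$. It is bounded by $O(\epsilon)$ in these weighted norms, uniformly in $n$.

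We first show that
\begin{equation}\label{trace}
\lim_{t\to0}\ \sup_{2^{-n}\le t}\|f^n(t)-u_0\|_{B^{s-1/2}_{2,1}}=0.
\end{equation}
Fix $R$, and use \eqref{glimm} without the weight $\mathsf m$. The triples containing a frequency above $R$ contribute $O(\epsilon^3/\mathsf m(R))$. The others have $\kappa_{123}(T)\lesssim_RT^{1/2}$ for small $T$. This controls both $f^n-\tilde f^n$ and the new atoms. Among the initial atoms, those of frequency at most $R$ are constant for small $t$, and the rest have total size $O(\epsilon/\mathsf m(R))$. Letting $t\to0$ and then $R\to\infty$ gives \eqref{trace}.

Separation of variables gives $\|Q(u,\bar u,u)\|_{L^\infty}\lesssim\|u\|_{B^0_{\infty,1}}^3$. So each $P_ku^n$ is uniformly bounded and Lipschitz on compact time intervals in $(0,\infty)$. Along a subsequence they all converge locally uniformly, and define a limit $u$. By Lemma~\ref{l:test} and Fatou's lemma, the profile of $u$ obeys the same $Z$ bounds.

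On each interval $[T,2T]$, $u$ is the local solution with data $u(T)$. Indeed, the Picard iterates converge at a rate independent of $n$. Each iterate passes to the limit, because the frequency localized operators in it have integrable kernels, and the weight $\mathsf m$ makes the high frequency tails uniformly small. Now \eqref{bounds} follows from \eqref{embed}, and continuity at $t=0$ follows from \eqref{trace}.

Finally, let $u_0\in H^1$. Separation of variables gives
\begin{equation}\label{H1}
\|Q(u,\bar u,u)\|_{H^1}\lesssim\|u\|_{B^0_{\infty,1}}^2\|u\|_{H^1}.
\end{equation}
Also $Q$ is a bounded trilinear form on $H^1\subset B^0_{\infty,1}$, so \eqref{main} is locally well-posed in $H^1$. By \eqref{H1} the Picard iterates stay bounded in $H^1$, so each $u^n$ is an $H^1$ solution. Continuous dependence shows that $u$ agrees with the $H^1$ solution with data $u_0$ while the latter exists. By \eqref{bounds}, \eqref{H1} and Gronwall's inequality, it exists globally.
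\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nls}]
If $\hat u_0$ is supported in $[-1,1]$, then $\|u_0\|_{B^1_{1,1}}\lesssim\|u_0\|_{L^1}$, and Theorem~\ref{t:main} applies with $\sigma=0$, $s=1$. The scaling $u\mapsto Ru(R^2t,Rx)$ preserves both $\|u_0\|_{L^1}$ and $\sup_tt^{1/2}\|u(t)\|_{L^\infty}$. So the bound holds whenever $\hat u_0$ has compact support. In general, apply it to $\chi(D/R)u_0$ and let $R\to\infty$. These data have $L^1$ norm $\lesssim\|u_0\|_{L^1}$, and the flow is continuous on $L^2$ by \cite{Ts}. Negative times follow by time reversal.
\end{proof}

\section{Modified scattering}\label{s:scat}

To prove Theorem~\ref{t:scat}, we apply the construction in Proposition~\ref{p:global} to $u$, starting at $T_0=1$. For each $k$ we add a $k$-atom with center $0$ and coefficient $0$, which has no effect on the others. Let $\vartheta^{(k)}$ be its phase, and define
\[
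\Theta=\sum_kp_k\vartheta^{(k)}.
\]

\begin{lemma}\label{l:phase}
For any two atoms $j,j'$, the difference $\vartheta_j-\vartheta_{j'}$ converges uniformly on $I_{k_j}\cap I_{k_{j'}}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $T$ be so large that $\rho\ge2$ and $r\gg|y_j-y_{j'}|$ for all nearby blocks. Fix $i,l$. It suffices to show that on $[T,2T]$
\[
T|n_{ilj}V_{ilj}-n_{ilj'}V_{ilj'}|\lesssim\delta_{il}1_{\{d_{il}\lesssim r\}},
\]
except for boundedly many $T$, when the left side is $O(1)$. Indeed, we can then sum in $T$, and against $c_ic_l$.

Suppose that both triples are balanced. Then $n_{ilj}=n_{ilj'}$ unless $d_{il}$ or $d$ is comparable to $r$ or $\ell$. When these weights agree and are nonzero, we use \eqref{smooth} and \eqref{dW}.

Suppose that only $(i,l,j)$ is balanced, say with $|k_i-k_{j'}|\ge4$. For $\xi\in I_{k_{j'}}$, the point $y_j+ta'(\xi)$ is at distance $\gtrsim\ell$ from $y_i+ta'(I_{k_i})$, unless $|y_i-y_j|\approx\ell$. At that point $|w_i|\lesssim\cA\rho^{-1/2}$ by \eqref{atom}, and \eqref{smooth} gives the bound.
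\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scat}]
By Lemma~\ref{l:phase} and \eqref{ansatz}, each $e^{i\Theta}\hat f_j$ converges uniformly to a continuous function $W_j$. Set $W=\sum c_jW_j$. Since $\sum c_j\lambda_j^\alpha\lesssim\epsilon$ and $\mathcal E(T)\to0$, dominated convergence and \eqref{embed} give \eqref{as1}.

Next we claim that for each $j$, uniformly in $v$,
\begin{equation}\label{stat}
w_j(t,vt)=(ita''(\xi_v))^{-\frac12}e^{it\phi(v)}\hat f_j(t,\xi_v)+o(t^{-\frac12}).
\end{equation}
For $v\notin a'(I^*_{k_j})$ the main term is absent, and we use \eqref{atom}. Otherwise, take a fixed cutoff $p$ equal to $1$ near $I^*_{k_j}$. The contribution of $\hat f_j(t,\xi_v)p(\xi)$ is given by the classical stationary phase formula. Since $\omega_j\to0$ and $y_j$ is fixed, the derivatives of $\hat f_j$ of order $1\le n\le100$ are $o(r^n)$. So on the packet at frequency $\xi$, the remaining amplitude has size $o(1)\la r(\xi-\xi_v)\ra$. By \eqref{packet} these packets contribute $o(t^{-1/2})$. This proves \eqref{stat}, and summation over $j$ gives \eqref{as2}.

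Finally, let $j$ be the auxiliary atom in the block $k$. For a fixed balanced triple $(i,l,j)$, we have $n_{ilj}=1$ for large $t$, and $\delta_{il}\to0$. By \eqref{smooth} and \eqref{stat},
\[
tV_{ilj}\to q_0W_i\overline{W_l}/a''\quad\text{uniformly on }I_k.
\]
If the triple is unbalanced, then $W_i\overline{W_l}=0$ on $I_k$. Dominated convergence gives $t\partial_t\vartheta^{(k)}\to q_0|W|^2/a''$ uniformly on $I_k$, and \eqref{as3} follows.
\end{proof}

\section{Optimality of the exponents}\label{s:sharp}

The second example below uses a transfer from high to low frequencies, a familiar cause of norm inflation for NLS, see \cite{CCT,Ki}.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{a) $\sigma<0$ and $s<-\sigma/2$.} Take $q=0$ and $\hat u_0=\epsilon\lambda_k^{-s}p_k$. Both norms of the data are $O(\epsilon)$, and $u_0$ is comparable to $\epsilon\lambda_k^{-\alpha}$ times an atom. For $t\ge\lambda_k^{-\sigma-2}$, \eqref{atom} and \eqref{scales} give
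\[
\|u(t)\|_{L^\infty}\ge\|u(t)\|_{L^2}^2/\|u(t)\|_{L^1}\gtrsim\epsilon\lambda_k^{-\alpha}t^{-\frac12}.
\]
Since $\alpha<0$, we can let $k\to\infty$ and $\epsilon\to0$ slowly.

\medskip
\emph{b) $\sigma\ge0$.} Let $\chi_+$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The symbol
\[
q=\chi_+(\xi_1)\chi_+(\xi_2)\chi_+(\xi_3)\chi_+(-\xi_4)
\]
satisfies (H2) and vanishes on the diagonal. Take $\hat u_0=\epsilon\lambda^{-s}b(\xi/\lambda)$, where $\lambda\gg1$ and $b\in C_0^\infty((\frac12,4))$ is nonnegative and equal to $1$ on $[1,3]$. Again both norms of the data are $O(\epsilon)$.

The form $Q$ reads only positive frequencies and produces only negative ones. So the first Picard iterate is the exact solution. For $-\lambda/4\le\xi_4\le-1$ we obtain
\[
\hat f(1,\xi_4)=\frac1{2\pi}\int\frac{e^{-i\Phi}-1}\Phi\,\hat u_0(\xi_1)\hat u_0(\xi_1+\xi_3-\xi_4)\hat u_0(\xi_3)\,d\xi_1d\xi_3.
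\]
On the support, $\eta$ and $\zeta$ are negative and of size $\lambda$, so $-\Phi\approx\lambda^{\sigma+2}$ by \eqref{Phi}. Also $|\partial_{\xi_1}\Phi|=|a'(\xi_1)-a'(\xi_2)|\approx\lambda^{\sigma+1}$. One integration by parts shows that the term containing $e^{-i\Phi}$ is smaller than the other by a factor $O(\lambda^{-\sigma-2})$. Hence
\[
\operatorname{Re}\hat f(1,\xi_4)\gtrsim\epsilon^3\lambda^{-3s-\sigma},\qquad-\lambda/4\le\xi_4\le-1.
\]
If $s<-\sigma/3$, this is unbounded on a fixed frequency interval as $\lambda\to\infty$, so $u(1)$ is unbounded in $\mathcal S'$. If $\sigma=s=0$, summing over the blocks in this range gives $\|u(1)\|_{B^{-1/2}_{2,1}}\gtrsim\epsilon^3\ln\lambda$. In both cases we conclude by letting $\epsilon\to0$ slowly.
\end{proof}

\end{document}
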